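\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.25in,9in}]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Capa}{Cap}

\title{Elastic bodies with arbitrary kinematic constraints\\ on irregular families of small regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider hyperelastic bodies whose displacement must lie in prescribed closed sets on many small regions. Braides, Noselli and Vincini computed the $\Gamma$-limit for periodic regions, growth exponent $p<d$, and constraint sets with a Lipschitz structure. We treat all exponents $1<p\le d$ and closed sets with no structure, which may change arbitrarily from one region to the next. For essentially non-overlapping regions of any shape, size and position, we give a necessary and sufficient condition for the limit to be obtained by adding the contributions of the single regions: this must happen for one scalar Dirichlet problem. The result covers stationary random constraints under the optimal moment condition. We then address the question of those authors on polyconvex energies. Their formula holds in a model class with polyconvex growth. It fails, for interior regions of every size, when deformations must preserve orientation. It holds for their neo-Hookean energy when the regions lie on the boundary.
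\end{abstract}

\section{Introduction}

This work starts from a paper by Braides, Noselli and Vincini \cite{BNV}. They study an energy $\int_\Omega\sigma(\nabla u)\d x$ with $p$-growth, $1<p<d$, under constraints $u\in F_x$ imposed on an $\e$-periodic array of sets of size $\e^{d/(d-p)}$, called a \emph{perforation}. In the limit the constraints are replaced by an integral $\int_\Omega\varphi(x,u)\d x$, where $\varphi$ is given by a capacitary problem. Their theorem needs Lipschitz truncations that preserve the sets $F_x$, bi-Lipschitz maps between these sets, and a rate of convergence of $\sigma$ to its recession function. They state a formula for $p=d$ without proof. They also raise two questions: whether rapidly varying or random constraints can be treated, and whether the result survives for polyconvex energies. For a compressible neo-Hookean energy they conjecture that it does.

To fix ideas, think of a block of rubber containing many tiny anchors. One anchor is clamped, another slides on a rail, a third can rest in either of two slots. The block need not follow the anchors, since it can reach each of them through a thin filament. If the filaments do not help one another, their costs add up, and it should not matter how irregularly the anchors are chosen. The picture changes if the material cannot be turned inside out. A filament can then still be drawn from the surface of the block, but not from its interior.

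We prove both parts of this picture. Theorem~\ref{main} shows that the costs add up for all energies, shapes and constraints if and only if they do so for the scalar $p$-Dirichlet energy with a constant datum on balls. It holds for $1<p\le d$ and uses none of the three technical hypotheses recalled above. Theorems~\ref{per} and~\ref{ran} specialize it to periodic and to random perforations; the former contains \cite[Theorem 2.1]{BNV}. Theorems~\ref{poly}--\ref{neo} concern polyconvex and neo-Hookean energies.

For Dirichlet conditions the subject goes back to \cite{MK,CM}. The periodic quasiconvex case is due to Ansini and Braides \cite{AB} for $p<d$ and to Sigalotti \cite{Sig} for $p=d$. Brusca and Fusco \cite{BF} recently proved that the density at $p=d$ is convex. Random holes with minimal moments were treated in \cite{GHV} for the Laplacian and in \cite{SZZ} for quasiconvex energies with $p<d$. See \cite{Sato} for random shapes and \cite{DFZ} for fractional energies without mixing assumptions. All these works impose $u=0$ on the holes. Compactness theorems for arbitrary geometries are known for Dirichlet conditions with convex energies or monotone operators \cite{DMD,CDG}, and for convex constraints with quadratic energies \cite{DV}. They do not cover non-convex constraints.

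From \cite{AB} we take the idea of making functions constant around each hole, and from \cite{GHV,SZZ,DFZ} the splitting into good and bad holes. What we add is that the splitting can be deduced from the additivity of capacities alone, and that all modifications can be made without composing $u$ with maps that preserve the constraints.

Section~2 contains the setting and the results for energies with $p$-growth. Section~3 deals with polyconvex and neo-Hookean energies, and Section~4 lists what remains open. The technical lemmas are proved in the Appendix.

\section{Mathematical setting of the problem and main results}

Let $d\ge2$, $m\ge1$ and $1<p\le d$, and let $\Omega\subset\R^d$ be a bounded Lipschitz open set. The parameter $\e$ ranges in a sequence tending to $0$. We write $u_A$ for the mean of $u$ on $A$, $sB$ for the ball concentric with $B$ and $s$ times larger, and $\omega$ for the area of $\mathbb S^{d-1}$. Sobolev functions are identified with their quasicontinuous representatives, and ``q.e.'' means outside a set of zero $p$-capacity. Constants $C$ do not depend on $\e$ or on the element of the perforation.

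\medskip\noindent{\bf The energy density.}
The function $\sigma\colon\R^{m\times d}\to\R$ is quasiconvex, satisfies $C^{-1}|\xi|^p-C\le\sigma(\xi)\le C(1+|\xi|^p)$, and has a recession function $\sigma_0(\xi)=\lim_{t\to+\infty}t^{-p}\sigma(t\xi)$. No rate is required. Adding a constant, we assume $\sigma\ge0$.

Such a $\sigma$ satisfies $|\sigma(\xi)-\sigma(\xi')|\le C(1+|\xi|+|\xi'|)^{p-1}|\xi-\xi'|$, see \cite{BD}. Hence the limit is uniform on the unit sphere, and for every $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{rec}
|\sigma(\xi)-\sigma_0(\xi)|\le\eta|\xi|^p+C_\eta .
\end{equation}
The function $\sigma_0$ is positively $p$-homogeneous, comparable to $|\xi|^p$, and inherits the Lipschitz estimate. So for matrix fields $X,Y\in L^p$ and a measurable $\theta$ with $0\le\theta\le1$,
\begin{equation}\label{damp}
\int\sigma_0(\theta X+Y)\d x\le\int\sigma_0(X)\d x+C\big(\|X\|_p+\|Y\|_p\big)^{p-1}\|Y\|_p .
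\end{equation}

\medskip\noindent{\bf Perforations.}
For each $\e$ we are given finitely many balls $B_i=B(x_i,r_i)$, $i\in I_\e$, with $x_i\in\overline\Omega$ and $r_i<1/4$. The dependence on $\e$ is not displayed. Set
\[
\begin{array}{lllll}
\alpha=\frac{d-p}{p-1},& g(t)=t^{-\alpha},& U_i=\R^d,& D_i=B(x_i,2r_i)&\text{if }p<d,\\[3pt]
\alpha=1,& g(t)=(-\log t)_+,& U_i=B(x_i,1),& D_i=B(x_i,\sqrt{r_i})&\text{if }p=d.
\end{array}
\]
The capacitary potential and the capacity of $B_i$ in $U_i$ are
\[
\chi_i(x)=\min\Big\{1,\frac{g(|x-x_i|)}{g(r_i)}\Big\},\qquad c_i=c(r_i),\qquad\text{where }c(r)=\omega\alpha^{p-1}g(r)^{1-p}.
\]
A direct computation gives $\int_{\{s<\chi_i<t\}}|\nabla\chi_i|^p\d x=(t-s)c_i$ for $0\le s<t\le1$. In particular, $\chi_{i,\tau}=(\chi_i-\tau)_+/(1-\tau)$ has compact support in $U_i$ and $p$-energy $(1-\tau)^{1-p}c_i$.

Two elements $i\ne j$ \emph{overlap} if $D_i\cap D_j\ne\emptyset$. We make two standing assumptions.
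\begin{itemize}
\item[(P1)] $\max_ir_i\to0$, and $\sum_ic_i\delta_{x_i}$ converges weakly$^*$ to a finite measure $\mu$ on $\overline\Omega$. Moreover $\mu(\partial\Omega)=0$, and $\|\phi\|_{L^p(\mu)}\le C\|\phi\|_{W^{1,p}(\Omega)}$ for all $\phi\in C^\infty(\overline\Omega)$.
\item[(P2)] The sum of the $c_i$ over the elements that overlap some other element tends to $0$.
\end{itemize}
By (P1), every $u\in W^{1,p}$ has a trace in $L^p(\mu)$, again denoted by $u$. The measure $\mu$ may be singular. We say that the perforation is \emph{additive} if
\begin{equation}\label{add}
\liminf_{\e\to0}\int_\Omega|\nabla w_\e|^p\d x\ge\mu(\Omega)
\end{equation}
for all scalar $w_\e\wto0$ in $W^{1,p}(\Omega)$ with $w_\e=1$ q.e.\ on $\Omega\cap\bigcup_i\overline B_i$. Lemma~\ref{crit} gives a simple criterion for this.

\medskip\noindent{\bf Constraints.}
Each element carries a compact set $K_i\subset\overline B_i$ and a non-empty closed set $F_i\subset\R^m$. We only require that there be points $a_i\in F_i$ such that
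\begin{itemize}
\item[(C1)] $a_i=a_j$ whenever $i$ and $j$ overlap;
\item[(C2)] $\theta(M):=\limsup_{\e\to0}\sum_{|a_i|>M}c_i|a_i|^p$ tends to $0$ as $M\to+\infty$.
\end{itemize}
Condition (C1) prevents contradictory constraints and is void when there are no overlaps. Condition (C2) holds if all the $F_i$ meet a fixed ball.

\medskip\noindent{\bf Functional setting.}
For $u\in W^{1,p}(\Omega;\R^m)$ let
\[
\F_\e(u)=\begin{cases}\displaystyle\int_\Omega\sigma(\nabla u)\d x&\text{if $u\in F_i$ q.e.\ on $K_i\cap\Omega$ for all }i\in I_\e,\\ +\infty&\text{otherwise.}\end{cases}
\]
All $\Gamma$-limits are taken in $L^p$, and all functionals are $+\infty$ outside $W^{1,p}$. The cost of a single element is
\begin{equation}\label{cell}
\varphi_i(z)=\inf\Big\{\int_{U_i}\sigma_0(\nabla v)\d x:\ v-z\in W^{1,p}\text{ with compact support in }U_i,\ v\in F_i\text{ q.e.\ on }K_i\Big\}.
\end{equation}
The function $z+(a_i-z)\chi_{i,1/2}$ is a competitor. If $v$ is a competitor for $z$, then $v+(z'-z)(1-\chi_{i,1/2})$ is one for $z'$, since it equals $v$ on $K_i$. With $b_i=1+|a_i|$, these two remarks and \eqref{damp} give
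\begin{equation}\label{lip}
0\le\varphi_i(z)\le Cc_i|z-a_i|^p,\qquad |\varphi_i(z)-\varphi_i(z')|\le Cc_i\big(b_i+|z|+|z'|\big)^{p-1}|z-z'|,
\end{equation}
whatever the set $F_i$.

By (C2), along a subsequence $\sum_ic_ib_i^p\delta_{x_i}$ converges to $b\mu$ with $b\in L^1(\mu)$. We may also assume that $\sum_i\varphi_i(z)\delta_{x_i}$ converges for all rational $z$. By \eqref{lip} there is then a Carath\'eodory function $\varphi$, with $0\le\varphi(x,z)\le C(b(x)+|z|^p)$, such that
\begin{equation}\label{conv}
\sum_i\varphi_i(z)\,\delta_{x_i}\overset{*}{\wto}\varphi(\cdot,z)\,\mu\qquad\text{for all }z\in\R^m .
\end{equation}
Thus \eqref{conv} can always be achieved by passing to a subsequence. The map $u\mapsto\int\varphi(x,u)\d\mu$ is continuous on $L^p(\mu)$. Using \eqref{lip} and a fine partition of unity, we also get
\begin{equation}\label{conv2}
\sum_i\varphi_i(\phi(x_i))\to\int_\Omega\varphi(x,\phi(x))\d\mu\qquad\text{for all }\phi\in C(\overline\Omega;\R^m).
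\end{equation}

\begin{thm}[Limit analysis for general perforations]\label{main}
Let $1<p\le d$ and assume (P1), (P2). The following are equivalent.
\begin{itemize}
\item[(i)] The perforation is additive.
\item[(ii)] For every $m$, every $\sigma$ as above and all $K_i,F_i$ satisfying (C1), (C2), along every subsequence on which \eqref{conv} holds, $\F_\e$ $\Gamma$-converges to
\[
\F(u)=\int_\Omega\sigma(\nabla u)\d x+\int_\Omega\varphi(x,u(x))\d\mu ,\qquad u\in W^{1,p}(\Omega;\R^m).
\]
\end{itemize}
\end{thm}

\begin{proof}
Assume (ii) and take $m=1$, $\sigma=|\xi|^p$, $K_i=\overline B_i$, $F_i=\{1\}$. Then $\varphi_i(z)=c_i|z-1|^p$, so \eqref{conv} holds for the whole sequence. The lower bound at $u=0$ is exactly \eqref{add}.

Now assume (i). Lemma~\ref{sel} provides numbers $\tau=\tau_\e\to0$, balls $V_i\supset D_i$ centred at $x_i$, and a family $G_\e\subset I_\e$ of good elements. We put $N_\e=\Omega\cap\bigcup_{i\in I_\e}V_i$, so that $|N_\e|\to0$. By \eqref{rec}, for sequences bounded in $W^{1,p}$ we may replace $\sigma$ by $\sigma_0$ on $N_\e$ with an error $o(1)$.

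\smallskip\emph{Lower bound.}
Let $u_\e\to u$ in $L^p$ with $\F_\e(u_\e)$ bounded, so that $u_\e\wto u$ in $W^{1,p}$. Pass to a subsequence that realizes the lower limit and satisfies $\sum_\e|N_\e|<\infty$. Let $A_k=\Omega\setminus\bigcup_{\e<1/k}N_\e$. By the theorem of Acerbi and Fusco \cite{AF}, integrals of non-negative quasiconvex Carath\'eodory integrands with $p$-growth are sequentially weakly lower semicontinuous. Applying this to $1_{A_k}(x)\sigma(\xi)$ and letting $k\to\infty$ gives
\begin{equation}\label{far}
\liminf_{\e\to0}\int_{\Omega\setminus N_\e}\sigma(\nabla u_\e)\d x\ge\int_\Omega\sigma(\nabla u)\d x .
\end{equation}
Put $u_i=(u_\e)_{V_i}$ for $i\in G_\e$. These balls are disjoint, so Lemma~\ref{join}(a) gives
\begin{equation}\label{near}
\int_{N_\e}\sigma(\nabla u_\e)\d x\ge\sum_{i\in G_\e}\varphi_i(u_i)-o(1).
\end{equation}

Take $\phi^k\in C^\infty(\overline\Omega;\R^m)$ with $\phi^k\to u$ in $W^{1,p}$. Put $\phi_\e=\phi^{k_\e}$ and $z_i=\phi_\e(x_i)$. By (P1) and \eqref{conv2}, if $k_\e\to\infty$ slowly enough then $\max_i{\rm diam}(V_i)\,\|\nabla\phi_\e\|_\infty\to0$ and
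\begin{equation}\label{diag}
\sum_i\varphi_i(z_i)\to\int_\Omega\varphi(x,u)\d\mu,\qquad \sum_ic_i(|z_i|^p-M)_+\to\int_\Omega(|u|^p-M)_+\d\mu\quad(M=0,1,\dots).
\end{equation}
Since $u_\e-\phi_\e\wto0$, Lemma~\ref{sel}(c) yields $\sum_{i\in G_\e}c_i\min\{1,|u_i-z_i|\}\to0$.

Let $S_\e=\{i\in G_\e:|u_i-z_i|\le1\}$. Then $\sum_{i\notin S_\e}c_i\to0$. By (C2) and \eqref{diag}, the numbers $b_i^p+|z_i|^p$ are uniformly integrable with respect to the weights $c_i$. Hence $\sum_{i\notin S_\e}\varphi_i(z_i)\to0$. On $S_\e$, \eqref{lip} and H\"older's inequality give
\[
\sum_{i\in S_\e}|\varphi_i(u_i)-\varphi_i(z_i)|\le C\Big(\sum_ic_i(b_i+|z_i|)^p\Big)^{1-\frac1p}\Big(\sum_{i\in S_\e}c_i|u_i-z_i|^p\Big)^{\frac1p}\to0 .
\]
As $\varphi_i\ge0$, the lower limit of the sum in \eqref{near} is at least $\int\varphi(x,u)\d\mu$. Together with \eqref{far}, this is the lower bound.

\smallskip\emph{Upper bound.}
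The functional $\F$ is strongly continuous on $W^{1,p}$ and the $\Gamma$-limsup is lower semicontinuous. So we may take $u\in C_c^\infty(\R^d;\R^m)$. Fix a large $M\ge\|u\|_\infty$ and set
\[
L=\exp(M^{p+1}),\qquad z_i=u(x_i),\qquad G'_\e=\{i\in G_\e:|a_i|\le M\}.
\]

We first impose the constraints with $i\in G'_\e$. Let $v_i$ be given by Lemma~\ref{join}(b), with $2M$ in place of $M$. With the cut-off functions $\eta_i$ of the Appendix, define
\[
\hat u=u+\sum_{i\in G'_\e}\eta_i(z_i-u),\qquad v_\e=\hat u+\sum_{i\in G'_\e}(v_i-z_i).
\]
The functions $\hat u$ are equi-Lipschitz and bounded by $M$. For $i\in G'_\e$ we have $v_\e=v_i$ on $\frac12V_i$. Outside the balls $2B_i$, $i\in G'_\e$, we have $|v_\e|\le3ML^2$. By \eqref{conv2}, the field $X=\sum_{i\in G_\e'}\nabla v_i$ satisfies
\begin{equation}\label{X}
\limsup_{\e\to0}\int\sigma_0(X)\d x\le\int_\Omega\varphi(x,u)\d\mu+\frac CM .
\end{equation}

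We next impose the remaining constraints. For $j\notin G'_\e$ take a Lipschitz $\psi_j$ with values in $[0,1]$, equal to $1$ on $\overline B_j$ and to $0$ outside $D_j$, with $\int|\nabla\psi_j|^p\le Cc_j$. A radial linear cut-off works if $p<d$, and $\chi_{j,1/2}$ works if $p=d$. Let $\psi=\max_{j\notin G'_\e}\psi_j$. By (C1) there is a locally constant function $a$ on $\bigcup_{j\notin G'_\e}D_j$ with $a=a_j$ on $D_j$. Set
\[
u_\e=(1-\psi)v_\e+\psi a .
\]
On $K_j$, $j\notin G'_\e$, this equals $a_j$. On $K_i$, $i\in G'_\e$, it equals $v_i$, because good elements overlap no other element. So all constraints hold.

Outside $N_\e$ we have $u_\e=u$. On $N_\e$,
\[
\nabla u_\e=(1-\psi)X+Y,\qquad Y=(1-\psi)\nabla\hat u+(a-v_\e)\otimes\nabla\psi .
\]
If $j\in G_\e\setminus G'_\e$, then $v_\e=u$ on $D_j\subset V_j$, so $|a-v_\e|\le2|a_j|$ there. If $j\notin G_\e$, then $D_j$ misses all $2B_i$ with $i\in G'_\e$, so $|a-v_\e|\le|a_j|+3ML^2$ on $D_j$. Therefore
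\[
\int_{N_\e}|Y|^p\d x\le C|N_\e|+C\sum_{|a_j|>M}c_j|a_j|^p+C(ML^2)^p\sum_{j\notin G_\e}c_j ,
\]
whose upper limit is at most $C\theta(M)$. It follows that $u_\e$ is bounded in $W^{1,p}$ and tends to $u$ in $L^p$. By \eqref{damp} and \eqref{X},
\[
\limsup_{\e\to0}\F_\e(u_\e)\le\F(u)+C\big(M^{-1}+\theta(M)^{1/p}\big),
\]
where $C$ depends on $u$ but not on $M$. Letting $M\to+\infty$ ends the proof.
\end{proof}

Assumption (P2) cannot be dropped. Take $m=1$ and a periodic array of balls of critical size with $F_i=\{0,1\}$. Inside each ball put a ball of negligible relative capacity with constraint $\{0\}$. All the other hypotheses hold. However, the constraints force $u=0$ on the large balls, while \eqref{conv} does not see the small ones.

\medskip\noindent{\bf The critical case $p=d$.}
For a compact $K\subset\overline B(0,1)$ and a non-empty closed $F$, we define a reference density $\varphi_{K,F}$. If $p<d$, it is the infimum \eqref{cell} with $K,F$ in place of $K_i,F_i$. If $p=d$, we assume that $K$ has positive capacity and put
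\begin{equation}\label{Phi}
\varphi_{K,F}(z)=\min_{a\in F}\Phi(a-z),\qquad \Phi(b)=\lim_{T\to+\infty}T^{d-1}\mathfrak m(T,b),
\end{equation}
where $\mathfrak m(T,b)$ is the infimum of $\int\sigma_0(\nabla v)$ among $v\in W^{1,d}_0(B(0,1);\R^m)$ with $v=b$ on $B(0,e^{-T})$. The function $\Phi$ is the convex Dirichlet density of \cite{Sig,BF}. So at the critical exponent the cost is the $d$-th power of a distance from $F$, possibly an asymmetric one, and it does not depend on $K$.

For $\gamma>0$ we introduce the critical radii
\[
r_\e(\gamma)=(\gamma\e^d)^{1/(d-p)}\quad\text{if }p<d,\qquad r_\e(\gamma)=\exp\big(-(\gamma\e^d)^{-1/(d-1)}\big)\quad\text{if }p=d .
\]
If $r_i=r_\e(\gamma)$, $K_i=x_i+r_iK$ and $F_i=F$, then $c_i=\omega\alpha^{p-1}\gamma\e^d$ and
\begin{equation}\label{scal}
\varphi_i(z)=\gamma\e^d\big(\varphi_{K,F}(z)+o(1)\big).
\end{equation}
For $p<d$ this follows by scaling, with no error term. For $p=d$ it is Lemma~\ref{critical}.

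\begin{thm}[Limit analysis for periodic perforations]\label{per}
Let $1<p\le d$. Let the $x_i$ be the points of $\e\mathbb Z^d\cap\Omega$, possibly omitting some within distance $C\e$ of $\partial\Omega$. Let $K_i=x_i+r_\e(\gamma)K$ and $F_i=F_{x_i}$, where the $F_x$ are non-empty closed sets that meet a fixed ball. Assume that $x\mapsto\varphi_{K,F_x}(z)$ is continuous almost everywhere for each $z$. Then $\F_\e$ $\Gamma$-converges to
\[
\int_\Omega\sigma(\nabla u)\d x+\gamma\int_\Omega\varphi_{K,F_x}(u(x))\d x .
\]
In particular, this holds for $F_x=F$, with $F$ any non-empty closed set.
\end{thm}

\begin{proof}
For small $\e$ there are no overlaps, and $\mu$ is a multiple of Lebesgue measure. Additivity follows from Lemma~\ref{crit} with $Q_i=B(x_i,\e/2)$. By \eqref{scal}, condition \eqref{conv} is the convergence of the Riemann sums of a bounded, almost everywhere continuous function.
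\end{proof}

This contains \cite[Theorem 2.1]{BNV}. Indeed, the maps in Condition 3 of that paper send $F_x$ onto $F_{x'}$ and tend to the identity as $x'\to x$, locally uniformly and with uniformly converging gradients. Composing competitors with them and using \eqref{lip} shows that $\varphi_{K,F_x}(z)$ is continuous in $x$.

Theorem~\ref{main} also applies to sites at mutual distance at least $\e$ on a compact smooth hypersurface $\Sigma\subset\Omega$, with $c_i\le C\e^{d-1}$. For $Q_i=B(x_i,\e/2)$ the sum in Lemma~\ref{crit} is at most $C\e^{-1}\int_{\{\dist(\cdot,\Sigma)<\e\}}|w_\e|$, which tends to $0$ by compactness of the trace.

\medskip
We turn to random constraints. Let $\Pi$ be a stationary ergodic simple point process in $\R^d$ with intensity $\lambda\in(0,\infty)$, whose points carry marks $(\gamma,K,F)$ as above. We assume that $\gamma$, $\dist(0,F)$, the capacity of $K$ and $\varphi_{K,F}(z)$ are measurable functions of the mark. The marks need not be independent of each other or of the points. We write $\mathbb E_0$ for the Palm expectation.

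We use the ergodic theorem in the following form, see \cite[Chapters 12 and 13]{DVJ}. If $f\ge0$ is a function of the marked configuration seen from one of its points and $\mathbb E_0f<\infty$, then almost surely $\e^d\sum_{y\in\Pi}f(\Pi-y)\delta_{\e y}$ converges vaguely to $\lambda\,\mathbb E_0[f]$ times Lebesgue measure.

Each point $y\in\Pi$ with $\e y\in\Omega$ and mark $(\gamma,K,F)$ defines an element with $x_i=\e y$, $r_i=r_\e(\gamma)$, $K_i=x_i+r_iK$ and $F_i=F$.

\begin{thm}[Limit analysis for random perforations and constraints]\label{ran}
Let $1<p\le d$ and
\begin{equation}\label{mom}
\mathbb E_0\big[\gamma\,(1+\dist(0,F)^p)\big]<\infty .
\end{equation}
Assume either that $0\in F$ almost surely, or that overlapping elements are removed. Then, almost surely, $\F_\e$ $\Gamma$-converges to
\[
\int_\Omega\sigma(\nabla u)\d x+\lambda\int_\Omega\overline\varphi(u(x))\d x,\qquad \overline\varphi(z)=\mathbb E_0\big[\gamma\,\varphi_{K,F}(z)\big].
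\]
\end{thm}

Condition \eqref{mom} is optimal. If $K$ is the unit ball and $F=\{a\}$, then $\varphi_{K,F}(z)$ is comparable to $|z-a|^p$. So $\overline\varphi$ is finite at two distinct points only if \eqref{mom} holds.

\begin{proof}
Let $a_i$ be a point of $F_i$ closest to $0$. We apply the ergodic theorem to countably many functions, taking $M$ integer and $z$ rational below. It gives (C2), and the convergence of $\sum c_i\delta_{x_i}$ to a multiple of Lebesgue measure. As this limit has no atoms, $\max c_i\to0$, and (P1) holds. Since $|D_i|=o(c_i)$ uniformly, we also have $\sum_i|D_i|\to0$.

Call a point \emph{regular} if $\gamma\le M$ and no other point of $\Pi$ lies within distance $2/M$. The limit of the sum of the $c_i$ over the other points is a multiple of $\mathbb E_0[\gamma 1_{\{\text{not regular}\}}]$, which tends to $0$ as $M\to\infty$. For regular points the balls $Q_i=B(x_i,\e/M)$ are disjoint and $c_i\le C_M|Q_i|$. Hence Lemma~\ref{crit} gives additivity.

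Suppose that a regular $i$ overlaps some $j$. The radius of $D_i$ is $o(\e)$, so for small $\e$ the radius of $D_j$ is at least $\e/M$, and $Q_i\subset3D_j$. The sum of the $c_i$ over such $i$ is thus at most $C_M\sum_j|3D_j|\to0$. This proves (P2). By (P2) and (C2), removing the overlapping elements changes none of the limits considered here. In both cases of the statement (C1) holds.

It remains to prove \eqref{conv} with limit $\lambda\overline\varphi(z)\d x$. For $p<d$ it follows from \eqref{scal} and the ergodic theorem. For $p=d$ the error in \eqref{scal} is uniform on the marks with $\Capa K\ge1/M$ and $\dist(0,F)\le M$, by Lemma~\ref{critical}. By \eqref{lip} and \eqref{mom}, the contribution of the other marks vanishes as $M\to\infty$. Finally, \eqref{lip} extends \eqref{conv} from rational to all $z$.
\end{proof}

\section{Polyconvex and neo-Hookean energies}

In this section $m=d$, the unknown is the deformation $y$, and $F\subset\R^d$ is a fixed non-empty closed set. We write $\E(y)=\int_\Omega W(\nabla y)\d x$. The functional $\E_\e$ equals $\E$ if $y\in F$ q.e.\ on the perforation, and $+\infty$ otherwise.

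For such energies we cannot rely on smooth approximation or on cutting off $y$. Instead we make $y$ constant near each site by a change of the independent variable, described in Lemma~\ref{collapse}.

The first result shows that polyconvex growth alone does not destroy the formula of \cite{BNV}. Let $d=3$, $2\le p\le3$, $q\ge p/(p-1)$ and $s>1$, and let
\begin{equation}\label{W1}
W(\xi)=|\xi|^p+h(\cof\xi,\det\xi),\qquad C^{-1}(|A|^q+|t|^s)-C\le h(A,t)\le C(1+|A|^q+|t|^s),
\end{equation}
with $h\ge0$ convex. For $\sigma=|\xi|^p$ we have $\varphi_{K,F}(z)=k\dist(z,F)^p$, where $k$ is the $p$-capacity of $K$ if $p<3$ and $k=\omega$ if $p=3$. For $p<3$, the lower bound follows because $|v-z|\ge\dist(z,F)$ on $K$. The upper bound follows by taking $v-z$ parallel to $a-z$, with $a$ a nearest point of $F$. For $p=3$ use \eqref{Phi}, with $\Phi(b)=\omega|b|^3$. The optimal gradients have rank one, so a recession function of $W$ gives this same density.

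\begin{thm}[Limit analysis with polyconvex growth]\label{poly}
Let $W$ be as in \eqref{W1}. Let $K_i=x_i+r_\e(\gamma)K$, for those $x_i\in\e\mathbb Z^3$ whose cube $x_i+(-\frac\e2,\frac\e2)^3$ lies in $\Omega$. Then $\E_\e$ $\Gamma$-converges to
\[
\E(y)+\gamma k\int_\Omega\dist(y,F)^p\d x .
\]
\end{thm}

\begin{proof}
\emph{Lower bound.}
Let $y_\e\wto y$ in $W^{1,p}$ with bounded energy. By Ball's theorem \cite{Ball}, for our exponents $\cof\nabla y_\e\wto\cof\nabla y$ in $L^q$ and $\det\nabla y_\e\wto\det\nabla y$ in $L^s$. Let $N_\e$ be as in the proof of Theorem~\ref{main}. The gradient and its minors have the same weak limits after multiplication by $1_{\Omega\setminus N_\e}$, since $|N_\e|\to0$. By convexity, \eqref{far} holds with $W$ in place of $\sigma$. On $N_\e$ we use $W\ge|\xi|^p$ and the estimate already proved for $\sigma=|\xi|^p$.

\emph{Upper bound.}
Let $\E(y)<\infty$. Fix $0<\vartheta<1/4$ and put $\rho=\vartheta\e$. Apply Lemma~\ref{collapse} in each ball $H_i=B(x_i,2\rho)$ with $f=1+W(\nabla y)$, obtaining $\Theta_i$ and $z_i$. Set $y_\e=y$ outside these balls and $y_\e=y\circ\Theta_i$ on $H_i\setminus B(x_i,\rho)$. By \eqref{W1}, $W(\xi S)\le C(1+W(\xi))$ for bounded $S$. So the energy in each shell is at most $C\int_{H_i}f$.

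In $B(x_i,\rho)$ set $y_\e=z_i+(a_i-z_i)w_i$, where $a_i\in F$ is nearest to $z_i$. Here $w_i$ is a scalar function supported in $B(x_i,\rho)$, equal to $1$ q.e.\ on $K_i$, with $\int|\nabla w_i|^p\le(\gamma k+o(1))\e^3$. It exists by \eqref{scal} and Lemma~\ref{join}(b), since the balls $V_i$ are congruent and hence have radius $o(\e)$. In $B(x_i,\rho)$ the gradient has rank at most one, so $h$ takes the value $h(0,0)$.

By Lemma~\ref{collapse} and Poincar\'e's inequality, the function equal to $z_i$ on the $i$-th cube tends to $y$ in $L^p$. Thus $\sum\e^3\dist(z_i,F)^p\to\int\dist(y,F)^p$. Also $y_\e\to y$ in $L^p$, by Poincar\'e's inequality in each $H_i$. The upper limit of $\E_\e(y_\e)$ exceeds the claimed value by at most $C\limsup\int_{\bigcup H_i}f$. Since $|\bigcup H_i|\le C\vartheta^3$, this vanishes as $\vartheta\to0$.
\end{proof}

The answer is the opposite when deformations must preserve orientation. The reason is a maximum principle for such maps, which is classical (see \cite{Sv}); we include its short proof.

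\begin{thm}[Rigidity of bulk perforations]\label{rigid}
Let $d-1<p\le d$. Let $W$ be a Borel function with
\[
W(\xi)\ge C^{-1}\big(|\xi|^p+|\cof\xi|^{p/(p-1)}\big)-C,\qquad W(\xi)=+\infty\ \text{ if }\det\xi\le0 .
\]
Assume only that each ball in $\Omega$ meets the perforation in a set of positive $p$-capacity for all small $\e$. If $y_\e\to y$ in $L^p$ and $\liminf\E_\e(y_\e)<\infty$, then $y\in F$ almost everywhere. If moreover $\E$ is lower semicontinuous, then $\E_\e$ $\Gamma$-converges to the functional equal to $\E(y)$ if $y\in F$ a.e., and to $+\infty$ otherwise.
\end{thm}

\begin{proof}
Pass to a subsequence with bounded energy. Let $B\Subset\Omega$ be a ball on whose boundary $y_\e$ has a continuous trace. Fix $z\in\R^d$ and let $R=\max_{\partial B}|y_\e-z|$. For a unit vector $e$, the function $w=(e\cdot(y_\e-z)-R)_+$ belongs to $W^{1,p}_0(B)$. The field $(\cof\nabla y_\e)^Te$ lies in $L^{p/(p-1)}$ and is divergence free by Piola's identity. Hence
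\[
0=\int_B\nabla w\cdot(\cof\nabla y_\e)^Te\d x=\int_{B\cap\{w>0\}}\det\nabla y_\e\d x ,
\]
and so $w=0$. It follows that $|y_\e-z|\le R$ a.e., and therefore q.e., in $B$. For small $\e$ the ball meets the perforation in a set of positive capacity, and we get
\begin{equation}\label{max}
\dist(z,F)\le\max_{\partial B}|y_\e-z| .
\end{equation}

Let $x$ be a Lebesgue point of $y$ in the $L^p$ sense and of $|\nabla y|^p$, and take $z=y(x)$. By Fatou's lemma, for almost every small $r$ a subsequence of $y_\e$ converges weakly to $y$ in $W^{1,p}(\partial B(x,r))$. Since $p>d-1$, it converges uniformly on that sphere. By \eqref{max} and Morrey's inequality on the sphere,
\[
\dist(y(x),F)^p\le Cr^{1-d}\int_{\partial B(x,r)}\big(|y-y(x)|^p+r^p|\nabla y|^p\big)\d\mathcal H^{d-1}.
\]
Averaging over $r\in(\rho,2\rho)$ and letting $\rho\to0$ gives $y(x)\in F$.

For the last claim, note that $y\in F$ a.e.\ implies $y\in F$ q.e., because $F$ is closed. So the constant sequence is a recovery sequence.
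\end{proof}

Thus there is no critical size and no finite penalization. For $p=d$ the cofactor term is controlled by $|\xi|^d$, so Theorem~\ref{rigid} applies to the planar neo-Hookean energy of \cite[Section 4]{BNV},
\begin{equation}\label{W2}
W(\xi)=\frac{\mu_0}2|\xi|^2+h(\det\xi)\quad\text{if }\det\xi>0,\qquad W(\xi)=+\infty\quad\text{otherwise},
\end{equation}
where $h(J)=\frac{\lambda_0}2\log^2J-\frac{\mu_0}2\log J-\mu_0$ and $\lambda_0,\mu_0>0$. For bulk perforations, the conjecture that this energy behaves as in the case $p=d=2$ is therefore false.

The numerical test behind the conjecture concerns a perforation on one side of a square. In that situation the conjecture is true. We allow in \eqref{W2} any continuous $h\colon(0,\infty)\to\R$ that is bounded below and satisfies
\begin{equation}\label{h}
h(st)\le C\big(1+|h(s)|+\log^2t+st\big)\qquad(s,t>0).
\end{equation}
This includes the function above and the convex function $J-1-\log J$. Since $h$ need not be convex, the limit involves the lower semicontinuous envelope $\overline\E$ of $\E$ in $L^2$.

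\begin{thm}[Limit analysis for a neo-Hookean body pinned along the boundary]\label{neo}
Let $\Omega=(0,1)^2$ and $\Sigma=(0,1)\times\{0\}$, and let $W$ satisfy \eqref{W2} and \eqref{h}. Let the perforation consist of the segments $[\e i-\delta,\e i+\delta]\times\{0\}$, $1\le i\le\e^{-1}-1$, on which the constraint is imposed on the trace. Assume that $\delta=\delta_\e<1$ and $\e|\log\delta|\to\kappa\in(0,+\infty]$. Then $\E_\e$ $\Gamma$-converges in $L^2$ to
\[
\overline\E(y)+\frac{\pi\mu_0}{2\kappa}\int_\Sigma\dist(y,F)^2\d\mathcal H^1 .
\]
The same holds if a Dirichlet condition on the side $\{x_2=1\}$ is included in the definition of $\E$.
\end{thm}

The critical size is thus $e^{-\kappa/\e}$. For the size $e^{-\kappa/\e^2}$ used in the simulations of \cite{BNV}, the boundary term vanishes in the limit.

\begin{proof}
We may assume $h\ge0$. Let $H_i\subset\Omega$ be the half-disc of radius $\e/2$ centred at $(\e i,0)$, and let $\Sigma_i$ be its diameter. None of the constructions below changes the maps near $\{x_2=1\}$.

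\smallskip\emph{Lower bound.}
Let $y_\e\wto y$ in $W^{1,2}$ with bounded energy. Put $w=\dist(y_\e,F)$, so that $|\nabla w|\le|\nabla y_\e|$ and $w=0$ on the segments. Let $w_i(r)$ be the mean of $w$ on the half-circle of radius $r$ about $(\e i,0)$, and let $H_i^\delta$ be the half-disc of radius $\delta$. By Poincar\'e's inequality and the Cauchy--Schwarz inequality,
\[
w_i(\delta)^2\le C\int_{H_i^\delta}|\nabla w|^2\d x,\qquad |w_i(\e/2)-w_i(\delta)|^2\le\frac{|\log\delta|}\pi\int_{H_i\setminus H_i^\delta}|\nabla w|^2\d x .
\]
Hence $w_i(\e/2)^2\le(|\log\delta|/\pi+C)\int_{H_i}|\nabla w|^2$. We also have $\int_{\Sigma_i}|w-w_i(\e/2)|^2\le C\e\int_{H_i}|\nabla w|^2$, and the traces of $y_\e$ converge in $L^2(\Sigma)$. So $\sum_i\e\,w_i(\e/2)^2\to\int_\Sigma\dist(y,F)^2$. The energy in $\{x_2<\e\}$ is thus bounded below, in the limit, by the boundary term.

For the rest of the energy, fix $N$. Choose $s\in\{\e,2\e,\dots,2^{N-1}\e\}$ such that the energy in $\{s<x_2<2s\}$ is at most $C/N$. Define $\tilde y_\e(x)=y_\e(x_1,s+x_2/2)$ for $x_2<2s$, and $\tilde y_\e=y_\e$ elsewhere. Then $\tilde y_\e\to y$ in $L^2$, and by \eqref{h}
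\[
\E(\tilde y_\e)\le\int_{\{x_2>\e\}}W(\nabla y_\e)\d x+\frac CN+o(1).
\]
Letting $\e\to0$ and then $N\to\infty$ bounds the energy in $\{x_2>\e\}$ from below by $\overline\E(y)$.

\smallskip\emph{Upper bound.}
The boundary term is weakly continuous in $W^{1,2}$. So it suffices to prove the bound with $\E$ in place of $\overline\E$, for $\E(y)<\infty$. We may assume $\kappa<\infty$; the case $\kappa=\infty$ follows by enlarging the segments.

Let $\rho=\e/4$ and let $H_i'$ be the half-disc of radius $\rho$ concentric with $H_i$. Apply Lemma~\ref{collapse} in $H_i$ with $f=1+|\nabla y|^2+W(\nabla y)$. Set $y_\e=y$ outside the $H_i$ and $y_\e=y\circ\Theta_i$ on $H_i\setminus H'_i$. There the Jacobian of $y_\e$ is positive a.e., and by \eqref{h}
\[
\int_{H_i\setminus H_i'}W(\nabla y_\e)\d x\le C\int_{H_i\setminus H_i'}\big(f\circ\Theta_i+\log^2\det\nabla\Theta_i\big)\d x\le C\int_{H_i}f\d x .
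\]
The sum of these terms tends to $0$.

It remains to fill $H'_i$ with an orientation-preserving filament. It must equal the constant $z_i$ of Lemma~\ref{collapse} on the half-circle, and a nearest point $a_i\in F$ on the segment. We move the centre to the origin and identify the target with $\mathbb C$. Set
\[
\Lambda=\log\frac\rho\delta,\qquad s(x)=\max\Big\{|x|,\ \delta+\frac{x_2}2\Big\},\qquad t(x)=\frac1\Lambda\log\frac\rho{s(x)} .
\]
Then $t=1$ on the segment and $t=0$ on the half-circle. Since $|\nabla s|\le1$ and $s\ge\max\{|x|,\delta\}$, we have $\int_{H_i'}|\nabla t|^2\le\pi/\Lambda+C/\Lambda^2$. For $4\delta\le\rho$, almost everywhere in $H'_i$,
\begin{equation}\label{t}
t\ge\frac{\rho-|x|}{2\rho\Lambda},\qquad 1-t\ge\frac{x_2}{2\rho\Lambda},\qquad \frac{x_2}{2\rho^2\Lambda}\le-\partial_2t\le\frac1{x_2\Lambda}.
\end{equation}

Let $\beta_i=|a_i-z_i|+\e$. Let $P\colon[0,1]\to\mathbb C$ be a circular arc of length $\beta_i$ from $z_i$ to $a_i$, run at constant speed. Thus $|P'|=\beta_i$ and $P''=\mathrm ikP'$ with $0<k\le2\pi$. On $H'_i$ define
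\[
y_\e(x)=P(t)+\mathrm i\,t(1-t)\,x_1P'(t),\qquad t=t(x).
\]
This map is Lipschitz and has the required boundary values. Differentiating,
\[
|\nabla y_\e|\le\beta_i\big((1+C\e)|\nabla t|+1\big),\qquad \det\nabla y_\e=\beta_i^2\,t(1-t)\big(1-k\,t(1-t)x_1\big)(-\partial_2t).
\]
The Jacobian is positive a.e. Since $\e\Lambda\to\kappa$, we obtain $\int_{H'_i}|\nabla y_\e|^2\le(\pi/\kappa+o(1))\,\e\beta_i^2$ and $\int_{H'_i}\det\nabla y_\e\le C\e^{3/2}\beta_i^2$. By \eqref{t} and $\beta_i\ge\e$, we also get $\int_{H'_i}\log^2\det\nabla y_\e\le C\e^2(\log^2\e+\beta_i^2)$.

By Lemma~\ref{collapse} and the trace inequality, $\int_{\Sigma_i}|y-z_i|^2\le C\e\int_{H_i}|\nabla y|^2$. Hence $\sum_i\e\beta_i^2\to\int_\Sigma\dist(y,F)^2$. Now $h(J)\le C(1+\log^2J+J)$ by \eqref{h}, so the total contribution of $h$ in the $H'_i$ tends to $0$. The quadratic part gives the boundary term. Finally, $y_\e$ is bounded in $W^{1,2}$ and equals $y$ for $x_2>\e$, so $y_\e\to y$ in $L^2$.
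\end{proof}

\section{Conclusions and perspectives}

For energies with $p$-growth, $1<p\le d$, the validity of the capacitary formula depends only on the geometry of the perforation. The structure of the constraint sets plays no role. For polyconvex energies, the decisive issue is whether orientation must be preserved and, if so, whether the perforation lies in the bulk or on the boundary.

Several questions are not settled here. We do not describe the limit for non-additive perforations, where non-convex constraints on nearby elements interact. Theorem~\ref{poly} uses an isotropic leading term, for which rank-one filaments are optimal, and Theorem~\ref{rigid} does not cover $p\le d-1$. Theorem~\ref{neo} uses the logarithmic behaviour of $h$ at $0$, and its recovery sequences need not be injective. Stronger singularities, or a ban on interpenetration, would require other constructions.

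\appendix
\section{Appendix: technical results}

We use two classical inequalities for functions on $U_i$, with the origin at $x_i$. Both follow from the change of variable $s=g(|x|)$ along rays, since $|g'(t)|^{p-1}t^{d-1}$ is constant. First, by H\"older's inequality, the spherical means $\bar w(r)$ satisfy
\begin{equation}\label{rad}
c(r)\,|\bar w(r)-\bar w(R)|^p\le\int_{\{r<|x|<R\}}|\nabla w|^p\d x\qquad(r<R).
\end{equation}
Second, by the one-dimensional Hardy inequality, every $w\in W^{1,p}$ with compact support in $U_i$ satisfies
\begin{equation}\label{hardy}
\int|w|^p\Big(\frac{|g'(|x|)|}{g(|x|)}\Big)^p\d x\le\Big(\frac p{p-1}\Big)^p\int|\nabla w|^p\d x .
\end{equation}

For a small $\tau>0$, let $V_i=B(x_i,\rho_i)$ be the ball such that $\frac12V_i=\{\chi_i>\tau\}$. Explicitly, $\rho_i=2\tau^{-1/\alpha}r_i$ if $p<d$ and $\rho_i=2r_i^\tau$ if $p=d$. In particular $V_i\supset D_i$. Let $\eta_i$ be a cut-off function with compact support in $V_i$, equal to $1$ on $\frac12V_i$, with $|\nabla\eta_i|\le C/\rho_i$.

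The first lemma extracts from additivity all the geometric information we need.

\begin{lm}\label{sel}
Assume (P1), (P2) and additivity. There are $\tau=\tau_\e\to0$ and $G_\e\subset I_\e$ such that:
\begin{itemize}
\item[(a)] $\sum_{i\in I_\e}|V_i|\to0$ and $\sum_{i\notin G_\e}c_i\to0$;
\item[(b)] the balls $V_i$, $i\in G_\e$, are disjoint and contained in $\Omega$, and no $i\in G_\e$ overlaps another element;
\item[(c)] if $w_\e\wto0$ in $W^{1,p}(\Omega;\R^m)$, then $\sum_{i\in G_\e}c_i\min\{1,|(w_\e)_{V_i}|\}\to0$.
\end{itemize}
\end{lm}

\begin{proof}
First fix $\tau$. Then $|V_i|=o(c_i)$ uniformly in $i$, so $\sum|V_i|\to0$. As this holds for every $\tau$, the function $\chi=\max_i\chi_i$ tends to $0$ in measure. It is bounded in $W^{1,p}(\Omega)$, so $\chi\wto0$.

Number the elements by non-increasing radius. Going through them in order, keep $j$ if $V_j$ is disjoint from the balls already kept, and discard it otherwise. If $j$ is discarded, there is $i<j$ with $x_j\in2V_i$. For small $\e$ we have $\chi_i\ge\tau':=4^{-\alpha}\tau$ on $2V_i$.

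Let $T_j$ be the cone with vertex $x_j$, axis $x_i-x_j$ and half-angle $\pi/3$; if $x_i=x_j$, any axis will do. On $T_j$ we have $|x-x_i|\le\max\{|x-x_j|,|x_i-x_j|\}$. Since $r_i\ge r_j$, this gives $\chi_i\ge\min\{\chi_j,\tau'\}$ on $T_j$. Hence, on $T_j\cap\{\chi_j<\tau'\}$, $j$ is not the first index attaining the maximum in $\chi$. The energy of $\chi_j$ on this set is $\nu\tau'c_j$, with $\nu=\nu(d)>0$. Almost everywhere, $\nabla\chi$ is the gradient of the first $\chi_k$ that attains the maximum. Therefore
\[
\int_\Omega|\nabla\chi|^p\d x\le\sum_kc_k-\nu\tau'\sum_{j\text{ discarded}}c_j .
\]
Since $\sum c_k\to\mu(\Omega)$, additivity forces the last sum to tend to $0$.

We also discard the overlapping elements and those with $V_i\not\subset\Omega$. Their total capacity tends to $0$, by (P2) and because $\mu(\partial\Omega)=0$. This proves (a) and (b) for fixed $\tau$. A diagonal argument gives them for some $\tau_\e\to0$.

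To prove (c), we replace $w_\e$ by $|w_\e|$ and so assume it scalar and non-negative. Set
\[
\hat w=\min\Big\{1,\ w_\e+\sum_{i\in G_\e}\eta_i\big((w_\e)_{V_i}-w_\e\big)\Big\},\qquad m_i=\min\{1,(w_\e)_{V_i}\}.
\]
By Poincar\'e's inequality in each $V_i$, $\hat w$ is bounded in $W^{1,p}$ and tends to $0$ in $L^p$. It equals $m_i$ on $\frac12V_i$. For $0<t<1$ consider
\[
\max\Big\{t\hat w+\sum_{i\in G_\e}(1-tm_i)\chi_{i,\tau},\ \max_{j\notin G_\e}\chi_j\Big\}.
\]
This function equals $1$ on all the balls $\overline B_i$ and tends weakly to $0$. The gradients of $\hat w$ and of the $\chi_{i,\tau}$ live on disjoint sets, so its energy is at most
\[
Ct^p+(1-\tau)^{1-p}\sum_{i\in G_\e}(1-tm_i)^pc_i+\sum_{j\notin G_\e}c_j\le Ct^p+\mu(\Omega)-t\sum_{i\in G_\e}c_im_i+o(1).
\]
By additivity, $\limsup\sum c_im_i\le Ct^{p-1}$. Since $p>1$, letting $t\to0$ gives (c).
\end{proof}

The next lemma plays the role of the joining lemma of \cite{AB}. All modifications are multiplications by a scalar function equal to $1$ on $K_i$, which is why the structure of $F_i$ is irrelevant.

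\begin{lm}\label{join}
Let $\tau<1/3$ and $V_i\Subset U_i$.
\begin{itemize}
\item[(a)] If $u\in W^{1,p}(V_i;\R^m)$ and $u\in F_i$ q.e.\ on $K_i$, then
\[
\varphi_i(u_{V_i})\le\int_{V_i}\sigma_0(\nabla u)\d x+\frac C{|\log\tau|}\int_{V_i}|\nabla u|^p\d x .
\]
\item[(b)] There is $L_0$ with the following property. If $|z-a_i|\le M$ and $L\ge L_0$, there is a competitor $v$ in \eqref{cell} with $v=z$ outside $\frac12V_i$, $|v-z|\le ML^2$ outside $2B_i$, and
\[
\int\sigma_0(\nabla v)\d x\le\varphi_i(z)+Cc_iM^p\Big(\frac1{|\log\tau|}+\frac1{\log L}\Big).
\]
\end{itemize}
\end{lm}

\begin{proof}
Let $\zeta=(\log(\chi_i/\tau))_+/|\log\tau|$. It takes values in $[0,1]$, equals $1$ on $\overline B_i$ and vanishes outside $\frac12V_i$. By \eqref{hardy}, for $w$ with compact support in $U_i$,
\begin{equation}\label{zeta}
\big\||w||\nabla\zeta|\big\|_p\le C|\log\tau|^{-1}\|\nabla w\|_p .
\end{equation}

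(a) Let $z=u_{V_i}$ and $w=\eta_i(u-z)$. By Poincar\'e's inequality, $\|\nabla w\|_p\le C\|\nabla u\|_{L^p(V_i)}$. The function $z+\zeta w$ is a competitor in \eqref{cell}, and its gradient is $\zeta\nabla u+w\otimes\nabla\zeta$. We conclude by \eqref{damp} and \eqref{zeta}.

(b) Take a competitor $z+w$ with energy at most $\varphi_i(z)+c_iM^p/\log L$. By \eqref{lip}, $\|\nabla w\|_p^p\le Cc_iM^p$. Let $\vartheta$ be the radial linear cut-off equal to $0$ on $\overline B_i$ and to $1$ outside $2B_i$. Define
\[
\ell(s)=\min\Big\{1,\frac{(\log(s/(ML)))_+}{\log L}\Big\},\qquad v=z+\zeta\big(1-\vartheta\,\ell(|w|)\big)w .
\]
The factor multiplying $w$ lies in $[0,1]$ and equals $1$ on $\overline B_i$. Since $\ell(s)=1$ for $s\ge ML^2$, the function $v$ has the stated pointwise properties. Moreover $\nabla v=\zeta(1-\vartheta\ell(|w|))\nabla w+Y$, where
\[
|Y|\le|w||\nabla\zeta|+\frac{|\nabla w|}{\log L}+\frac{|w|}{r_i}1_A,\qquad A=2B_i\cap\{|w|>ML\}.
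\]

We estimate the last term. By \eqref{rad}, the mean $\bar w$ of $w$ on $\partial(2B_i)$ satisfies $|\bar w|\le CM$. So for $L\ge L_0$ we have $|w|\le2|w-\bar w|$ on $A$. Fix $q>p$ such that $W^{1,p}$ embeds in $L^q$ on balls. The Sobolev--Poincar\'e inequality on $2B_i$ and the bound $c_i\le Cr_i^{d-p}$ give
\[
r_i^{-p}\int_A|w|^p\d x\le Cr_i^{-p}(ML)^{p-q}\int_{2B_i}|w-\bar w|^q\d x\le Cr_i^{d-p}(ML)^{p-q}\big(r_i^{p-d}c_iM^p\big)^{q/p}\le Cc_iM^pL^{p-q}.
\]
With \eqref{zeta}, this yields $\|Y\|_p\le C(c_iM^p)^{1/p}(1/|\log\tau|+1/\log L)$. We conclude by \eqref{damp}.
\end{proof}

The following criterion is used to check additivity in the examples.

\begin{lm}\label{crit}
Assume (P1). Suppose that for each $\eta>0$ there are $J_\e\subset I_\e$ with $\liminf\sum_{i\in J_\e}c_i\ge\mu(\Omega)-\eta$, and disjoint balls $Q_i\subset\Omega\cap U_i$ centred at $x_i$, $i\in J_\e$, such that
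\[
\sum_{i\in J_\e}c_i|w_\e|_{Q_i}\to0\qquad\text{whenever }w_\e\wto0\text{ in }W^{1,p}(\Omega).
\]
Then the perforation is additive. The displayed condition holds if $c_i\le C_\eta|Q_i|$.
\end{lm}

\begin{proof}
Let $w=w_\e$ be as in \eqref{add}. By \eqref{rad}, $c_i|1-\bar w(R)|^p\le\int_{Q_i}|\nabla w|^p$ for every $R$ up to the radius of $Q_i$; for $R\le r_i$ the left-hand side is zero. Averaging in $R$ and using Jensen's inequality,
\[
\int_{Q_i}|\nabla w|^p\d x\ge c_i|1-w_{Q_i}|^p\ge c_i\big(1-p|w|_{Q_i}\big).
\]
Now sum over $J_\e$ and let $\e\to0$, then $\eta\to0$. The last claim holds because $w_\e\to0$ in $L^1$.
\end{proof}

We now prove \eqref{scal} for $p=d$. Here $\Capa K$ denotes the $d$-capacity of $K$ relative to $B(0,2)$. The properties of $\Phi$ are known \cite{Sig,BF}; we reprove them because we need $\Phi$ as an infimum.

\begin{lm}\label{critical}
Let $p=d$. The limit $\Phi(b)$ in \eqref{Phi} exists and equals $\inf_TT^{d-1}\mathfrak m(T,b)$. The function $\Phi$ is convex, positively $d$-homogeneous and comparable to $|b|^d$. If $K_i=x_i+rK$ and $F_i=F$, then
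\[
|\log r|^{d-1}\varphi_i(z)\to\min_{a\in F}\Phi(a-z)\qquad\text{as }r=r_i\to0,
\]
uniformly in $K,F,z$ with $\Capa K\ge1/M$ and $\dist(z,F)\le M$.
\end{lm}

\begin{proof}
The energy is invariant under dilations. Placing one competitor inside another gives
\[
\mathfrak m(T+T',b+b')\le\mathfrak m(T,b)+\mathfrak m(T',b').
\]
Also, $\mathfrak m$ is non-increasing in $T$ and positively $d$-homogeneous in $b$. So for $kT\le S<(k+1)T$ we have $\mathfrak m(S,b)\le k\,\mathfrak m(T,b/k)=k^{1-d}\mathfrak m(T,b)$. This proves that the limit exists and is the infimum. Splitting $T$ as $tT+(1-t)T$ gives convexity, and \eqref{rad} gives the lower bound by $|b|^d$. By \eqref{lip}, the upper bound holds and the convergence is locally uniform in $b$.

Let $T=|\log r|$ and $x_i=0$. Testing with functions equal to an optimal $a\in F$ on $B(0,r)$ gives the upper estimate for $\varphi_i$.

For the lower estimate, take a competitor $v$ with $\int|\nabla v|^d\le CM^dT^{1-d}=:e$, and fix $N$. One of the annuli $\{2^kr<|x|<2^{k+1}r\}$, $1\le k\le N$, carries at most $e/N$ of this integral. Let $a'$ be the mean of $v$ on it. Replace $v$ by $a'$ in the hole of that annulus and interpolate across the annulus. By Poincar\'e's inequality,
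\[
T^{d-1}\int\sigma_0(\nabla v)\d x+\frac{CM^d}N\ge T^{d-1}\mathfrak m(T,a'-z)\ge\Phi(a'-z).
\]
In particular $|a'-z|\le CM$. On $rK$ we have $|v-a'|\ge\dist(a',F)$ q.e. Cutting off $|v-a'|$ between $B(0,r)$ and $B(0,2r)$, and using Poincar\'e's inequality on $B(0,2^{N+1}r)$, we get $\dist(a',F)^d\Capa K\le C_Ne\to0$. Since $\Phi$ is continuous, it remains to let $r\to0$ and then $N\to\infty$.
\end{proof}

The last lemma makes a function constant on a sphere by collapsing the sphere to a point. The choice of the point by averaging is in the spirit of an argument of Conti and Dolzmann \cite{CD}.

\begin{lm}\label{collapse}
Let $H$ be the ball $B(0,2\rho)$, or its intersection with $\{x_d>0\}$, and let $A=\{x\in H:|x|>\rho\}$. Let $y\in W^{1,p}(H;\R^m)$ and $f\in L^1(H)$ with $f\ge|\nabla y|^p$. There are $z\in\R^m$ and an injective, locally bi-Lipschitz map $\Theta\colon A\to H$ such that
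\begin{gather*}
|\nabla\Theta|\le C,\qquad C^{-1}\le\frac{\det\nabla\Theta(x)}{(|x|/\rho-1)^{d-1}}\le C,\\
\int_Af\circ\Theta\d x\le C\int_Hf\d x,\qquad |z-y_H|^p\le C\rho^{p-d}\int_H|\nabla y|^p\d x .
\end{gather*}
Moreover $y\circ\Theta\in W^{1,p}(A;\R^m)$. Its trace on $\{|x|=2\rho\}$ is that of $y$, and its trace on $\{|x|=\rho\}$ is $z$. The constant $C$ depends only on $d$, $m$ and $p$.
\end{lm}

\begin{proof}
For $b\in H$ with $|b|<\rho$ define
\[
R(x)=2(|x|-\rho)\frac x{|x|},\qquad \Psi(w)=w+\Big(1-\frac{|w|}{2\rho}\Big)b,\qquad \Theta=\Psi\circ R .
\]
The map $R$ sends $A$ onto $H\setminus\{0\}$, and $\det\nabla R=2(|R|/|x|)^{d-1}$. The map $\Psi$ sends $H$ into $H$ and $0$ to $b$. It differs from the identity by a $\frac12$-Lipschitz map, and $\frac12\le\det\nabla\Psi\le\frac32$. Both maps fix the sphere $\{|x|=2\rho\}$.

This gives the bounds on $\nabla\Theta$, and shows that $|\Theta(x)-b|$ is comparable to $|x|-\rho$. Changing variables,
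\[
\int_Af\circ\Theta\d x\le C\int_Hf(w)\Big(\frac\rho{|w-b|}\Big)^{d-1}\d w .
\]
The mean of the right-hand side with respect to $b$ is at most $C\int_Hf$. By Poincar\'e's inequality, the mean of $|y(b)-y_H|^p$ is at most $C\rho^{p-d}\int_H|\nabla y|^p$. By Chebyshev's inequality we can choose a Lebesgue point $b$ of $y$ at which both bounds hold, with larger constants. Put $z=y(b)$.

By the chain rule, $|\nabla(y\circ\Theta)|^p\le Cf\circ\Theta$, so $y\circ\Theta\in W^{1,p}(A;\R^m)$. Finally, as $s\to0$,
\[
\frac1{s\rho^{d-1}}\int_{A\cap\{|x|<\rho+s\}}|y\circ\Theta-z|\d x\le\frac Cs\int_{H\cap B(b,3s)}\frac{|y(w)-y(b)|}{|w-b|^{d-1}}\d w\to0,
\]
by a dyadic decomposition around the Lebesgue point $b$. Hence the trace on the inner sphere is $z$.
\end{proof}

\end{document}
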